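\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{note}{Note}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}

\title{On a short proof of Shkredov's theorem on corners\\ in Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $G$ is a finite Abelian group and that a subset of $G\times G$ of density $\delta$ has no three points $(x,y)$, $(x+d,y)$, $(x,y+d)$ with $d\ne0$. We give a short self-contained proof that $\log\log|G|\ll\delta^{-12}\log^2(2/\delta)$. This contains a theorem of Shkredov. The argument needs neither regular Bohr sets nor a procedure for making the sides of a product set uniform.
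\end{abstract}

\section{Introduction.}

By Szemer\'edi's theorem \cite{Sz}, a set of integers with no arithmetic progression of some given length has density zero. The first two-dimensional question of this kind concerns \emph{corners}, that is, triples
\[
 \{(x,y),\ (x+d,y),\ (x,y+d)\},\qquad d\neq 0 .
\]
Write $L(N)$ for the largest density of a subset of $\{1,\dots,N\}^2$ having no corner with $d>0$. M.~Ajtai and E.~Szemer\'edi \cite{AS} showed that $L(N)\to0$. Other proofs use ergodic theory \cite{FK} or the triangle removal lemma \cite{Sol}. These arguments give very weak bounds or none, and W.T.~Gowers \cite{Gow} asked for a reasonable one. I.D.~Shkredov obtained a doubly logarithmic estimate in \cite{Sh1} and extended it to all finite Abelian groups in \cite{Sh2}.

\begin{theorem}[Shkredov]\label{t:Sh}
There is an absolute constant $c>0$ with the following property. If $G$ is a finite Abelian group, $|G|\ge3$, then every subset of $G\times G$ with at least $|G|^2/(\log\log|G|)^c$ elements contains a corner.
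\end{theorem}

The argument of \cite{Sh2} gives $c=1/22$ for large $|G|$. For the group $\mathbf F_2^n$, where subspaces are available, it has a much simpler form due to B.~Green \cite{Gr1}, and there M.~Lacey and W.~McClain \cite{LM} obtained every $c<1$. The far stronger density bound $\exp(-c(\log|G|)^{1/600})$ was proved for all $G$ by M.~Jaber, Y.P.~Liu, S.~Lovett, A.~Ostuni and M.~Sawhney \cite{JLLOS}. Their proof combines Bohr sets, almost periodicity and a relative sifting theorem.

Our aim is a simple proof of Theorem \ref{t:Sh}. We establish it in the following form.

\begin{theorem}\label{t:main}
Let $G$ be a finite Abelian group, $|G|\ge3$. If $A\subseteq G\times G$ has no corners and $|A|=\delta|G|^2>0$, then
\[
 \log\log|G|<2^{61}\,\delta^{-12}\log_2^2(2/\delta).
\]
\end{theorem}

\begin{note}
Thus for large $|G|$ any fixed $c<1/12$, and in particular $c=1/22$, is admissible in Theorem \ref{t:Sh}. Groups of small order are dealt with in \S6.
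\end{note}

Let us describe the proof. Following Shkredov, we regard $A$ as a subset of a rectangle $X\times Y$. In \cite{Sh2} two iterations are nested. The outer one increases the density $\alpha$ of $A$ in $X\times Y$. After each of its steps an inner one makes $X$ and $Y$ Fourier uniform relative to a chain of regular Bohr sets. We use a single iteration, which increases the \emph{weight}
\[
 w=\alpha\,\bigl(|X||Y|/|G|^2\bigr)^{\eta}\le 1,
\]
where $\eta>0$ is small and fixed.

Pass to a subrectangle of largest weight. Then $A$ is automatically quasirandom in $X\times Y$, and \emph{every} row and column of $A$ has density at least $(1-\eta)\alpha$ (\S3). Take a long progression or a large subgroup $Q$ on which the characters that correlate with $X$ or $Y$ are almost constant (\S2). If neither $X$ nor $Y$ has $32$ times its average density on a translate of $Q$, then quasirandomness forces a corner (\S4). Otherwise we restrict to that translate (\S5). By the bound on rows and columns, this costs less in $\alpha$ than it gains in the second factor of $w$. The gain also pays for embedding a progression in a cyclic group of twice its size. So every step begins in a whole group, and no local Fourier analysis is required.

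Several ingredients come from earlier work. The use of a diagonal to produce an almost empty rectangle is from \cite{AS}. Counting corners through the box norm inside a product set is Shkredov's idea \cite{Sh1,Sh2}; these papers and \cite{Gr1} are the closest to ours. Treating many characters at once on one progression goes back to D.R.~Heath-Brown \cite{HB} and E.~Szemer\'edi \cite{Sz90}. It was recently used by X.~Shao and L.~Wijaya \cite{SW} to get a triply logarithmic bound for corners with a perfect-power difference. Replacing a sparse set by a bounded smoothing of it is Green's transference method \cite{Gr2}, and \S4 is in the spirit of the sparse counting lemma of \cite{CFZ}. Maximizing a function of density and size is a familiar way to find one regular pair in a graph (see \cite{KS,PRR}, and compare \cite{KLM}). Upper bounds on local densities take the place of uniformity in \cite{KM} and, for corners, in \cite{JLLOS}. What we add is the observation that one weight controls both the set $A$ and the sides of the rectangle.

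\section{On progressions and subgroups.}

Throughout, $G$ is a finite Abelian group and $N=|G|$. A set and its characteristic function are denoted by the same letter, and $\E$ is the average over $G$ in each of the indicated variables. The dual group $\widehat G$ consists of the homomorphisms $\xi:G\to\R/\Z$, $x\mapsto\xi\cdot x$. We write $\|t\|$ for the distance from $t$ to the nearest integer, $e(t)=e^{2\pi it}$, and
\[
 \widehat h(\xi)=\E_x\,h(x)e(-\xi\cdot x).
\]
Parseval's identity reads $\sum_\xi|\widehat h(\xi)|^2=\E_x|h(x)|^2$. Together with the Cauchy--Schwarz inequality it shows that for all $u,v:G\to[-1,1]$
\begin{equation}\label{e:conv}
 \bigl|\E_{z,x}\,h(z-x)u(z)v(x)\bigr|
 =\Bigl|\sum_\xi\widehat h(\xi)\widehat u(-\xi)\widehat v(\xi)\Bigr|
 \le\max_\xi|\widehat h(\xi)| .
\end{equation}

\begin{definition}
A \emph{block} in $G$ is either a subgroup or a progression $\{0,g,\dots,(m-1)g\}$ with $m$ distinct terms. For a block $Q$ and a set $X\subseteq G$ put
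\[
 X_Q(t)=|X\cap(t+Q)|/|Q| .
\]
\end{definition}

\begin{lemma}\label{l:block}
Let $0<\kappa\le1$, let $m\ge D\ge17\kappa^{-2}$ be integers, and let $N\ge m^D$. For any $X,Y\subseteq G$ there is a block $Q$, $|Q|\ge m$, such that all Fourier coefficients of $X-X_Q$ and of $Y-Y_Q$ have modulus at most $\kappa$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of $\xi$ with $|\widehat X(\xi)|\ge\kappa/2$ or $|\widehat Y(\xi)|\ge\kappa/2$. By Parseval's identity, $|\Gamma|\le8\kappa^{-2}$. Cut $\R/\Z$ into $m^2$ equal half-open arcs, and classify the elements $g\in G$ according to the arcs containing $\xi\cdot g$, $\xi\in\Gamma$. There are at most $m^{2|\Gamma|}\le m^{D-1}$ classes, so one of them has at least $m$ elements. Taking differences within this class, we see that
\[
 B=\{g\in G:\ \|\xi\cdot g\|<m^{-2}\text{ for all }\xi\in\Gamma\}
\]
has at least $m$ elements.

If some $g\in B$ has order at least $m$, put $Q=\{0,g,\dots,(m-1)g\}$. Otherwise, for $g\in B$ and $\xi\in\Gamma$, the value $\xi\cdot g$ is a fraction with denominator less than $m$ and $\|\xi\cdot g\|<m^{-2}$, whence $\xi\cdot g=0$. In this case let $Q$ be the subgroup generated by $B$. In both cases $|Q|\ge m$ and $\|\xi\cdot q\|<1/m$ for all $\xi\in\Gamma$, $q\in Q$.

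The Fourier coefficient of $X-X_Q$ at $\xi$ equals
\[
 \widehat X(\xi)\cdot\frac1{|Q|}\sum_{q\in Q}\bigl(1-e(\xi\cdot q)\bigr).
\]
Its modulus is at most $2\pi/m\le\kappa$ if $\xi\in\Gamma$, and at most $(\kappa/2)\cdot2$ if $\xi\notin\Gamma$. The same holds for $Y$.
\end{proof}

\begin{lemma}\label{l:model}
For every block $Q$ there are an Abelian group $G'$, $|Q|\le|G'|\le2|Q|$, and an injection $\varphi:Q\to G'$ such that $\varphi\times\varphi$ maps subsets of $Q\times Q$ without corners to sets without corners.
\end{lemma}

\begin{proof}
If $Q$ is a subgroup, take $G'=Q$ and the identity map. If $Q=\{0,g,\dots,(m-1)g\}$, take $G'=\Z/2m\Z$ and $\varphi(ig)=i$ for $0\le i<m$. A corner in the image has the form $(i,j)$, $(i',j)$, $(i,j')$, where $0\le i,i',j,j'<m$ and $i'-i\equiv j'-j\not\equiv0\pmod{2m}$. Both differences lie in $(-m,m)$, so they equal the same integer $d$, and $dg\ne0$. Hence the preimage is a corner too.
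\end{proof}

\section{On extremal rectangles.}

Fix $\eta\in(0,1/2]$. Its value will be chosen in \S6.

\begin{definition}
A \emph{configuration} in $G$ is a triple $(X,Y,A)$, where $X,Y\subseteq G$ and $A$ is a nonempty subset of $X\times Y$ without corners. Put
\[
 \alpha=\frac{|A|}{|X||Y|},\qquad \beta_1=\frac{|X|}N,\qquad\beta_2=\frac{|Y|}N,\qquad\beta=\beta_1\beta_2 .
\]
The \emph{weight} of the configuration is $w=\alpha\beta^\eta\le1$. Its \emph{balanced function} is $f(x,y)=A(x,y)-\alpha X(x)Y(y)$. The configuration is \emph{extremal} if no configuration $(X',Y',A\cap(X'\times Y'))$ with $X'\subseteq X$, $Y'\subseteq Y$ has larger weight.
\end{definition}

Any configuration can be made extremal, with no loss of weight, by passing to a subrectangle of largest weight.

\begin{lemma}\label{l:ext}
Let $(X,Y,A)$ be extremal. Then

$1)$ $|A\cap(X'\times Y)|\ge(1-\eta)\alpha|X'||Y|$ for every $X'\subseteq X$;

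$2)$ $|\E_{x,y}\,f(x,y)u(x)v(y)|\le4\eta\alpha\beta$ for all $u,v:G\to[-1,1]$.
\end{lemma}

\begin{proof}
Let $R$ be a subrectangle of $X\times Y$ and $\rho=|R|/(|X||Y|)$. Extremality and the weighted inequality between the arithmetic and geometric means give
\begin{equation}\label{e:ext}
 |A\cap R|\le\rho^{1-\eta}|A|\le\bigl((1-\eta)\rho+\eta\bigr)|A| .
\end{equation}
To get $1)$, take $R=(X\setminus X')\times Y$ and subtract both sides from $|A|$.

By (\ref{e:ext}), the sum of $f$ over any subrectangle $R$ is $|A\cap R|-\rho|A|\le\eta|A|$. The average in $2)$ is linear in $u$ and in $v$, so it suffices to bound it from above when $u,v$ take the values $\pm1$. Let $R_+$ and $R_-$ be the subrectangles of $X\times Y$ on which $u(x)=v(y)=1$ and $u(x)=v(y)=-1$, respectively. On $X\times Y$ we have $u(x)v(y)=2R_+(x,y)+2R_-(x,y)-1$. Since $f$ has sum zero,
\[
 \sum_{x,y}f(x,y)u(x)v(y)\le4\eta|A|=4\eta\alpha\beta N^2 .\qedhere
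\]
\end{proof}

\section{Spread case.}

Here we use the absence of corners. The sets $X$, $Y$ are not assumed to be uniform. We only need upper bounds, within a constant factor, for their local densities.

\begin{proposition}\label{p:count}
Let $(X,Y,A)$ be extremal and $\alpha^2\beta N\ge2$. Let $Q$ be a block such that all Fourier coefficients of $X-X_Q$ and $Y-Y_Q$ have modulus at most $\kappa$. If $X_Q\le32\beta_1$ and $Y_Q\le32\beta_2$ everywhere, then
\begin{equation}\label{e:count}
 \alpha^8\beta^4\le2^{27}\eta\,\alpha^2\beta^4+2^6\kappa .
\end{equation}
\end{proposition}

\begin{proof}
We estimate from both sides the quantity
\[
 \begin{split}
 \sigma=\E_{z,x,x',y,y'}\ &f(x,y)f(x,y')f(x',y)f(x',y')\\
 &\times Y(z-x)\,Y(z-x')\,X(z-y)\,X(z-y').
 \end{split}
\]

\emph{Lower bound.} For $z\in G$ let $F_z$ be the $N\times N$ matrix with entries $f(x,y)Y(z-x)X(z-y)$, and let $\lambda_z$ be its largest singular value, that is, its operator norm. Since $X$ and $Y$ take only the values $0$ and $1$,
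\[
 N^4\sigma=\E_z\operatorname{tr}\bigl((F_zF_z^{T})^2\bigr)\ge\E_z\lambda_z^4\ge(\E_z\lambda_z)^4 .
\]
Let $(x_i,y_i)$, $1\le i\le r_z$, be the points of $A$ on the diagonal $x+y=z$. For $i\ne j$ the points $(x_i,y_j)$, $(x_j,y_j)$, $(x_i,y_i)$ form a corner with $d=x_j-x_i=y_i-y_j$. Hence $(x_i,y_j)\notin A$. Also $Y(z-x_i)=X(z-y_j)=1$ for all $i,j$. So the submatrix of $F_z$ with rows $x_i$ and columns $y_j$ is $I-\alpha J$, where $I$ is the identity matrix and $J$ the all-ones matrix of order $r_z$. It has the eigenvalue $1-\alpha r_z$. Therefore $\lambda_z\ge\alpha r_z-1$, which is also true when $r_z=0$. As $\E_zr_z=|A|/N=\alpha\beta N$, we get $\E_z\lambda_z\ge\alpha^2\beta N-1\ge\alpha^2\beta N/2$, and
\begin{equation}\label{e:low}
 \sigma\ge2^{-4}\alpha^8\beta^4 .
\end{equation}

\emph{Upper bound.} In the last four factors of $\sigma$ replace $X$ by $X_Q$ and $Y$ by $Y_Q$, one factor at a time, and call the result $\sigma'$. Each replacement changes the average by at most $\kappa$. Indeed, consider the factor $Y(z-x)$ and fix $x',y,y'$. Every other factor is bounded by $1$ in modulus and depends on at most one of $x$, $z$, so (\ref{e:conv}) applies with $h=Y-Y_Q$. The other three replacements are treated in the same way. Thus $\sigma\le\sigma'+4\kappa$.

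Now fix $z,x',y'$ in $\sigma'$. The factors containing $x$ or $y$ have product $f(x,y)u(x)v(y)$, where
\[
 u(x)=f(x,y')Y_Q(z-x),\qquad v(y)=f(x',y)X_Q(z-y).
\]
We have $|u|\le32\beta_2$ and $|v|\le32\beta_1$. By part $2)$ of Lemma \ref{l:ext}, the average over $x,y$ has modulus at most $2^{10}\beta\cdot4\eta\alpha\beta$. The remaining factors $f(x',y')Y_Q(z-x')X_Q(z-y')$ contribute at most $2^{10}\beta|f(x',y')|$, and $\E_{x',y'}|f(x',y')|\le2\alpha\beta$. Hence
\[
 \sigma\le2^{23}\eta\,\alpha^2\beta^4+4\kappa .
\]
Comparison with (\ref{e:low}) gives (\ref{e:count}).
\end{proof}

\section{Concentrated case.}

\begin{proposition}\label{p:inc}
Let $(X,Y,A)$ be an extremal configuration of weight $w$, and let $Q$ be a block. Suppose that $X_Q(a)>32\beta_1$ or $Y_Q(a)>32\beta_2$ for some $a\in G$. Then there is a configuration of weight at least $2^\eta w$ in a group of order at least $|Q|$.
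\end{proposition}

\begin{proof}
Interchanging the coordinates preserves corners, so we may assume that $X'=X\cap(a+Q)$ has more than $32\beta_1|Q|$ elements. For $b\in G$ put $Y_b=Y\cap(b+Q)$ and $A_b=A\cap(X'\times Y_b)$. Let $s=\E_b|Y_b|=\beta_2|Q|$. Part $1)$ of Lemma \ref{l:ext} and the concavity of $t^{1-\eta}$ give
\[
 \begin{split}
 \E_b|A_b|=\frac{|Q|}N\,|A\cap(X'\times Y)|&\ge(1-\eta)\alpha|X'|\,s\\
 &\ge(1-\eta)\alpha|X'|\,s^\eta\,\E_b|Y_b|^{1-\eta}.
 \end{split}
\]
The terms with $Y_b=\emptyset$ vanish on both sides. So for some $b$ with $Y_b\ne\emptyset$ we have
\[
 \frac{|A_b|}{|X'||Y_b|}\,|Y_b|^\eta\ge(1-\eta)\alpha s^\eta .
\]
Translate $X'\times Y_b$ and $A_b$ by $(-a,-b)$ into $Q\times Q$ and apply Lemma \ref{l:model}. We obtain a configuration in a group $G'$, $|Q|\le|G'|\le2|Q|$, of weight
\[
 \frac{|A_b|}{|X'||Y_b|}\Bigl(\frac{|X'||Y_b|}{|G'|^2}\Bigr)^\eta
 \ge(1-\eta)\alpha\Bigl(\frac{32\beta_1|Q|\cdot\beta_2|Q|}{4|Q|^2}\Bigr)^\eta
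 =(1-\eta)8^\eta w .
\]
Finally, $1-\eta\ge4^{-\eta}$ on $[0,1/2]$, because $4^{-\eta}$ is convex and equality holds at both ends.
\end{proof}

\section{Proof of main result.}

Given $\delta\in(0,1]$, set
\[
 \eta=2^{-28}\delta^6,\qquad k=\lceil\eta^{-1}\log_2(2/\delta)\rceil,\qquad\kappa=2^{-5k},\qquad D=2^{11k}.
\]
Then $k\ge2^{28}$ and $D\ge17\kappa^{-2}$. These parameters stay fixed during the iteration, one step of which is the following.

\begin{proposition}\label{p:step}
Let $m\ge D$ be an integer. If there is a configuration of weight $w\ge\delta$ in a group of order $N\ge m^D$, then there is a configuration of weight at least $2^\eta w$ in a group of order at least $m$.
\end{proposition}

\begin{proof}
We may assume that the given configuration $(X,Y,A)$ is extremal. From $\alpha\beta^\eta\ge\delta$ we get
\[
 \alpha\ge\delta,\qquad\alpha^2\beta\ge(\alpha\beta^\eta)^{1/\eta}\ge\delta^{1/\eta}\ge2^{-k}.
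\]
In particular, $\alpha^2\beta N\ge2$. Let $Q$, $|Q|\ge m$, be the block from Lemma \ref{l:block}. Suppose that $X_Q\le32\beta_1$ and $Y_Q\le32\beta_2$ everywhere. Since $2^{27}\eta\le\alpha^6/2$, inequality (\ref{e:count}) yields
\[
 2^{-4k}\le\alpha^8\beta^4\le2^7\kappa=2^{7-5k},
\]
which is false for $k>7$. So Proposition \ref{p:inc} applies and gives the required configuration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $m_0=D$ and $m_{i+1}=m_i^D$. The configuration $(G,G,A)$ has weight $\delta$. If $N\ge m_k$, we can apply Proposition \ref{p:step} successively with $m=m_{k-1},\dots,m_0$. This produces a configuration of weight at least $2^{\eta k}\delta\ge2$, whereas no weight exceeds $1$. Hence $N<m_k=D^{D^k}$, and
\[
 \log\log N<(k+1)\log D=11k(k+1)\log2\le8k^2 .
\]
It remains to observe that $k\le2^{29}\delta^{-6}\log_2(2/\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Sh}]
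Let $A$ have density $\delta>0$ and no corners, and fix $d\ne0$. Each of the $N^2$ corners with difference $d$ has a point outside $A$, and each point of $G\times G$ lies in three of them. So $\delta\le2/3$ and $\delta^{-2}>2$. By Theorem \ref{t:main},
\[
 \log\log N<2^{63}\delta^{-14}<\delta^{-140}.
\]
Thus $c=1/140$ serves for all $N\ge3$. Theorem \ref{t:main} also gives $\delta\le(\log\log N)^{-1/12+o(1)}$ as $N\to\infty$, so every fixed $c<1/12$ serves for large $N$.
\end{proof}

We finish with the integers, where Green's reflection argument (see \cite{Sh1}) takes care of the sign of $d$.

\begin{corollary}
$L(N)\ll(\log\log N)^{-1/25}$.
\end{corollary}

\begin{proof}
Let $A\subseteq\{1,\dots,N\}^2$ have $\delta N^2$ points and no corner with $d>0$. The sums of two points of $A$ take at most $4N^2$ values. So for some $v\in\Z^2$ the set $A_1=A\cap(v-A)$ has at least $\delta^2N^2/4$ points. The map $p\mapsto v-p$ preserves $A_1$ and reverses the sign of $d$, so $A_1$ has no corners at all. As in Lemma \ref{l:model}, its image in $(\Z/2N\Z)^2$ has no corners either. This image has density at least $\delta^2/16$, and Theorem \ref{t:main} gives $\log\log N\ll\delta^{-24}\log^2(2/\delta)\ll\delta^{-25}$.
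\end{proof}

\end{document}
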